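\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bA{{\mathbb A}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bfmu{\boldsymbol{\mu}}
\newcommand\cA{{\mathcal A}}
\newcommand\cI{{\mathcal I}}
\newcommand\cO{{\mathcal O}}
\newcommand\cW{{\mathcal W}}
\newcommand\cHom{{\mathcal H}{\rm om}}
\renewcommand\div{{\rm div}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Stab{Stab}
\DeclareMathOperator\Sym{Sym}

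\numberwithin{equation}{section}

\title{A short proof of the structure theorem \\
for equivariantly normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Brion's local structure theorem and Hurwitz
formula for $G$-normal varieties, where $G$ is a finite diagonalizable
group scheme over a field. Both are read off from the divisors of
rational eigenfunctions, which are $\bQ$-divisors on the quotient.
We also prove the Hurwitz formula for linearly reductive $G$ directly,
without reduction to diagonalizable or constant groups.
\end{abstract}

\section{Introduction}
\label{sec:int}

When a nonreduced finite group scheme $G$ acts on a variety $X$, the
normalization of $X$ need not inherit the action. A substitute for
normality was introduced by Brion in \cite{Br24}: one says that $X$ is
\emph{$G$-normal} if it admits no finite birational morphism from a
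$G$-variety other than isomorphisms. In \cite{Br}, he determined the
structure of these varieties in codimension $1$ for $G$ diagonalizable,
and deduced a Hurwitz formula. These results have been applied to
isotrivial elliptic surfaces in \cite{FM}. The purpose of this note is
to derive them quickly from the definition.

The statements are easiest for curves, so we begin with that case.
Let $k$ be an algebraically closed field, $G$ a finite diagonalizable
group scheme, and $X$ a $G$-normal curve on which $G$ acts faithfully,
with quotient $\pi : X \to Y$.

\begin{thm}\label{thm:local}
Let $x \in X(k)$, $H = \Stab_G(x)$ and $n = \vert H \vert$.
\begin{enumerate}
\item[{\rm (i)}] We have $H \simeq \bfmu_n$. The orbit $G \cdot x$ is a
Cartier divisor, and the weight of $H$ in its conormal line at $x$
generates the character group of $H$.
\item[{\rm (ii)}] The point $x$ has a $G$-stable affine open neighborhood
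$U$ such that $U/H \to U/G$ is a $G/H$-torsor and $U \to U/H$ is a cyclic
cover of degree $n$, that is, $\cO(U) = \cO(U)^H[T]/(T^n - g)$ with $T$ an
$H$-eigenvector and $g$ a nonzerodivisor.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:hurwitz}
The morphism $\pi$ is flat and a local complete intersection. Its canonical
sheaf $\omega_{X/Y}$ is $G$-linearized and has an invariant global section
with divisor $\sum (\vert \Stab_G(x) \vert - 1) \, G \cdot x$, where each
orbit of a $k$-point is counted once.
\end{thm}

These are Theorems 1 and 2 of \cite{Br}. We prove them in their general
form \cite[Thms.~6.2 and 7.4]{Br}, for varieties of any dimension over any
field; see Corollary \ref{cor:ls} and Theorem \ref{thm:can}.

Here is the argument. If $a$ is a rational eigenfunction on $X$ and
$N = \vert G \vert$, then $a^N$ is a rational function on $Y$, and we put
$\div(a) = \frac{1}{N} \div(a^N)$. By $G$-normality, $a$ is regular as soon
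as $\div(a) \geq 0$. Modulo integers, the coefficient of a prime divisor
$E$ in $\div(a)$ depends only on the weight of $a$. This defines a
homomorphism from the character group of $G$ to $\bQ/\bZ$. Its image is
cyclic, of order $n$ say, and this is why stabilizers are cyclic. Near a
general point of $E$, an eigenfunction with divisor $\frac{1}{n} E$ and
some eigenfunctions with divisor $0$ then give a monomial basis of
$\pi_* \cO_X$, and everything is read off from this basis.

The proof in \cite{Br} starts from a criterion of Serre type for
$G$-normality \cite[Thm.~4.12]{Br24}. It then analyzes the artinian fibres
of $\pi$, lifts the result to semi-local rings, and globalizes. The Hurwitz
formula further uses the dualizing sheaf of a torsor and the transitivity
of dualizing sheaves. None of these steps is needed here, and we use no
result of \cite{Br24} or \cite{Br}. Our inputs are the existence of the
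quotient, the finiteness of normalization, basic facts on divisors of
normal and regular varieties, and the standard description of the
dualizing sheaf of a finite morphism.

The technique is classical in other settings. It is that of Demazure's
description of normal graded rings by $\bQ$-divisors \cite{De}, and of the
normalization of cyclic covers in \cite[\S 3]{EV}. For constant groups, our
homomorphisms to $\bQ/\bZ$ are Pardini's pairs consisting of an inertia
group and a character \cite{Pa}. Our description of the dualizing sheaf is
analogous to Watanabe's \cite{Wa}. What we observe is that $G$-normality is
exactly the hypothesis under which this technique applies, although $X$ is
in general not normal. In \cite[Rem.~6.4]{Br}, the $\bQ$-divisor classes of
the eigensheaves appear as a consequence of the structure theorem; we
reverse this order.

The closest recent work is that of Mart\'{\i}nez-N\'u\~nez and Terpereau
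\cite{MT}. Following a suggestion of Brion, they classify
$\bfmu_d$-normal curves over perfect fields by applying the theory of
polyhedral divisors to the induced $\bG_m$-surface. They also refer to a
further text of Brion on the subject, which we have not consulted; our
comparisons are with \cite{Br}. An earlier Hurwitz formula for
infinitesimal diagonalizable groups is due to Zalamansky \cite{Za}.

Section \ref{sec:env} contains the one consequence of $G$-normality that
we need, and Section \ref{sec:diag} introduces divisors of eigenfunctions.
The structure theorem is proved in Section \ref{sec:ls} and the Hurwitz
formula in Section \ref{sec:dual}; both are specialized to curves in
Section \ref{sec:curves}. Section \ref{sec:lr} is not needed for these
results. It gives a direct proof of the Hurwitz formula for linearly
reductive groups \cite[Thm.~9.1]{Br}.

\section{Equivariantly normal varieties}
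\label{sec:env}

From now on, $k$ is an arbitrary field. Varieties are separated,
geometrically integral and of finite type over $k$. Let $G$ be a finite
group scheme, and $X$ a $G$-normal variety of positive dimension. As in
\cite{Br}, we assume that $X$ is covered by $G$-stable affine open subsets;
this is automatic for curves. For a closed subscheme $D \subset X$, we write
$G \cdot D$ for the smallest $G$-stable closed subscheme containing $D$.

By \cite[III.2.6.1]{DG}, there is a finite surjective quotient morphism
$\pi : X \to Y$, the algebra $\cA = \pi_* \cO_X$ satisfies $\cA^G = \cO_Y$,
and the morphism $G \times X \to X \times_Y X$ is surjective. Put
$K = k(X)$ and $L = k(Y)$. The generic stalk of $\cA$ is a domain and is
finite over $L$, so it equals $K$. Thus $K$ is a $G$-module with $K^G = L$.
We view $\cA$ as a subsheaf of the constant sheaf $K$ on $Y$.

\begin{lemma}\label{lem:int}
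Let $y \in Y$, and let $M \subset K$ be a $G$-submodule whose elements are
integral over $\cO_{Y,y}$. Then $M$ is contained in the stalk of $\cA$ at
$y$. In particular, $Y$ is normal.
\end{lemma}

\begin{proof}
The integral closure $\tilde{\cA}$ of $\cO_Y$ in $K$ is coherent. Let
$c : K \to \cO(G) \otimes_k K$ be the coaction, a homomorphism of
$L$-algebras, and put $\cA' = c^{-1}(\cO(G) \otimes_k \tilde{\cA})$. (For
$G$ diagonalizable, this is just the sum of the intersections of
$\tilde{\cA}$ with the weight spaces of $K$.) This is a quasi-coherent
algebra containing $\cA$. It lies in $\tilde{\cA}$ by the counit axiom, so
it is coherent, and it is $G$-stable by coassociativity. Hence
$\Spec_Y(\cA')$ is a $G$-variety with function field $K$, finite and
birational over $X$. By $G$-normality, $\cA' = \cA$. As
$c(M) \subset \cO(G) \otimes_k M$, the stalk of $\cA'$ at $y$ contains $M$.
For the last assertion, apply this to $M = k a$, where $a \in L$ is
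integral over $\cO_{Y,y}$.
\end{proof}

\section{Diagonalizable group schemes}
\label{sec:diag}

In this section and the next, $G$ is diagonalizable and acts faithfully.
Let $\Lambda$ be its character group, of order $N$. The action amounts to
gradings $\cA = \bigoplus \cA_\lambda$ and $K = \bigoplus K_\lambda$ by
$\Lambda$, with $\cA_0 = \cO_Y$ and $K_0 = L$. An \emph{eigenfunction} of
weight $\lambda$ is a nonzero element of $K_\lambda$. Eigenfunctions form a
subgroup of $K^\times$, so their weights form a subgroup of $\Lambda$,
which is all of $\Lambda$ by faithfulness. Two eigenfunctions of the same
weight differ by a factor in $L^\times$.

If $a$ is an eigenfunction, then $a^N \in L^\times$. For each prime divisor
$E$ of the normal variety $Y$, we set
\[ v_E(a) = \frac{1}{N} \ord_E(a^N) \in \bQ, \qquad
\div(a) = \sum_E v_E(a) \, E. \]
The map $v_E$ takes products to sums and equals $\ord_E$ on $L^\times$.
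So it induces a homomorphism
\[ \chi_E : \Lambda \longrightarrow \bQ/\bZ, \]
and its values on eigenfunctions of weight $\lambda$ fill the coset
$\chi_E(\lambda)$. We call $E$ a \emph{branch divisor} if $\chi_E \neq 0$.
Choosing one eigenfunction of each weight shows that there are only
finitely many branch divisors.

Any homomorphism $\chi : \Lambda \to \bQ/\bZ$ has image
$\frac{1}{n}\bZ/\bZ$, where $n$ is its order. Let $H_\chi \subset G$ be the
subgroup scheme with character group $\Lambda/\ker(\chi)$. Then
$H_\chi \simeq \bfmu_n$, its character group is generated by any weight
$\nu$ with $\chi(\nu) = \frac{1}{n}$, and $G/H_\chi$ has character group
$\ker(\chi)$. For $\chi = \chi_E$, we write $n_E$ and $H_E$.

\begin{proposition}\label{prop:div}
Let $V \subset Y$ be a nonempty open subset, and $a$ an eigenfunction of
weight $\lambda$.
\begin{enumerate}
\item[{\rm (i)}] We have $a \in \cA(V)$ if and only if $\div(a) \geq 0$
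on $V$.
\item[{\rm (ii)}] If all coefficients of $\div(a)$ on $V$ lie in $[0,1)$,
then $\cA_\lambda \vert_V = \cO_V \, a$.
\item[{\rm (iii)}] Let $D$ be a prime divisor of $X$ whose image $E$
meets $V$. If $V$ is affine, the ideal of $G \cdot D$ in $\cA(V)$ is
spanned by the eigenfunctions in $\cA(V)$ on which $v_E$ is positive.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Since $Y$ is normal, $\div(a) \geq 0$ on $V$ means that
$a^N \in \cO_Y(V)$. This holds if $a \in \cA(V)$. The converse is Lemma
\ref{lem:int} for $M = k a$.

(ii) For $b \in L^\times$, the divisor $\div(b)$ has integer coefficients.
So on any open subset of $V$, the conditions $\div(ba) \geq 0$ and
$\div(b) \geq 0$ are equivalent. Now apply (i).

(iii) The ideal of $G \cdot D$ is spanned by the eigenfunctions that vanish
on $D$. As $D$ is reduced, an eigenfunction vanishes on $D$ if and only if
its $N$th power vanishes on $E$.
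\end{proof}

By (iii), the subscheme $G \cdot D$ depends only on $E$. We denote it by
$D_E$.

\section{Local structure in codimension 1}
\label{sec:ls}

Let $Y^\circ$ be the set of regular points of $Y$ that lie on at most one
branch divisor, and $X^\circ = \pi^{-1}(Y^\circ)$. These are open subsets
whose complements have codimension at least $2$.

A \emph{chart} is a triple $(V,\chi,\Delta)$ consisting of a regular open
subset $V \subset Y$, a homomorphism $\chi : \Lambda \to \bQ/\bZ$, and a
reduced effective divisor $\Delta$ on $V$ (possibly zero), such that
$\chi_E = \chi$ for the components $E$ of $\Delta$, and $\chi_E = 0$ for
all other prime divisors of $V$. For example, given a prime divisor $E$,
let $V_E$ be the complement in $Y^\circ$ of the branch divisors other than
$E$. Then $(V_E, \chi_E, E \cap V_E)$ is a chart, and the $V_E$ cover
$Y^\circ$.

\begin{theorem}\label{thm:ls}
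Let $(V,\chi,\Delta)$ be a chart, $n$ the order of $\chi$, and
$H = H_\chi$. Choose a weight $\nu$ with $\chi(\nu) = \frac{1}{n}$, and
write $\ker(\chi) = \bigoplus_{i=1}^r \bZ \lambda_i$ with $\lambda_i$ of
order $n_i$. Then each $y \in V$ has an affine open neighborhood
$\Spec(B)$ whose preimage $U = \Spec(A)$ has the following properties.
\begin{enumerate}
\item[{\rm (i)}] We have
$A^H \simeq B[T_1,\ldots,T_r]/(T_1^{n_1} - b_1, \ldots, T_r^{n_r} - b_r)$,
where $T_i$ has weight $\lambda_i$ and $b_i \in B^\times$. In particular,
$U/H \to U/G$ is a $G/H$-torsor.
\item[{\rm (ii)}] We have $A \simeq A^H[T]/(T^n - t u)$, where $t \in B$ is
an equation of $\Delta$, $u$ is a homogeneous unit of $A^H$, and $T$
corresponds to an eigenfunction $f$ of weight $\nu$ with divisor
$\frac{1}{n} \Delta$ on $\Spec(B)$.
\item[{\rm (iii)}] The ideal $fA$ defines the union of the $D_E$ over the
components $E$ of $\Delta$. If $n > 1$, it also defines the fixed point
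subscheme $U^H$.
\item[{\rm (iv)}] The stabilizer of $x \in U$ is $H_{\kappa(x)}$ if
$\pi(x) \in \Delta$, and is trivial otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $a$ be an eigenfunction of weight $\nu$. By the definition of a chart,
$\div(a) - \frac{1}{n}\Delta$ has integer coefficients on $V$. It is
therefore principal near the regular point $y$. Dividing $a$ by a local
equation, we get an eigenfunction $f$ of weight $\nu$ with
$\div(f) = \frac{1}{n}\Delta$ near $y$. In the same way, we get
eigenfunctions $u_i$ of weight $\lambda_i$ with $\div(u_i) = 0$ near $y$.
Choose $\Spec(B)$ so that these equalities hold on it and $\Delta$ has an
equation $t \in B$. Consider the monomials
\[ u_1^{m_1} \cdots u_r^{m_r} f^m \qquad
(0 \leq m_i < n_i, \quad 0 \leq m < n). \]
Each element of $\Lambda$ is the weight of exactly one of them, and their
divisors are $\frac{m}{n} \Delta$. By Proposition \ref{prop:div} (ii),
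\emph{they form a basis of the $B$-module $A$}. Those with $m = 0$ form a
basis of $A^H$.

The eigenfunctions $b_i = u_i^{n_i}$ and $u = f^n/t$ have divisor zero, and
weights $0$ and $n\nu \in \ker(\chi)$. By Proposition \ref{prop:div} (i),
they are units of $B$ and of $A^H$ respectively. So $T_i \mapsto u_i$ and
$T \mapsto f$ define homomorphisms as in (i) and (ii), which are
isomorphisms since they send bases to bases. The $\lambda_i$ identify $G/H$
with $\prod \bfmu_{n_i}$, and $U/H$ is the pull-back of the Kummer torsor
$\bG_m^r \to \bG_m^r$ under $(b_1, \ldots, b_r)$. This proves (i) and (ii).

By Proposition \ref{prop:div} (iii), the ideal of the union in (iii) is
spanned by the eigenfunctions $a \in A$ with $v_E(a) > 0$ for all components
$E$ of $\Delta$ that meet $\Spec(B)$. As $v_E(a) \in \frac{1}{n}\bZ$, this
condition means that $\div(a) \geq \div(f)$ on $\Spec(B)$, that is,
$a \in fA$. The ideal of $U^H$ is generated by
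$\bigoplus_{m=1}^{n-1} A^H f^m$, so it equals $fA$ if $n > 1$.

Finally, $(\pi, u_1, \ldots, u_r, f)$ is an equivariant closed immersion of
$U$ in $\Spec(B) \times \bG_m^r \times \bA^1$. So the stabilizer of $x$ is
$\bigcap \ker(\lambda_i) = H$ if $f(x) = 0$, and $H \cap \ker(\nu) = 1$
otherwise. Since $f^n = tu$, this proves (iv).
\end{proof}

To state this globally, fix $\chi : \Lambda \to \bQ/\bZ$. Let $V_\chi$ be
the complement in $Y^\circ$ of the branch divisors with $\chi_E \neq \chi$,
let $\Delta_\chi$ be the sum of the remaining branch divisors, restricted to
$V_\chi$, and let $U_\chi = \pi^{-1}(V_\chi)$. Then
$(V_\chi, \chi, \Delta_\chi)$ is a chart. Take $n$, $H$, $\nu$ as above, and
denote by $\sigma : \cA_\nu^{\otimes n} \to \cA_{n\nu}$ the multiplication.

\begin{corollary}\label{cor:ls}
\begin{enumerate}
\item[{\rm (i)}] The $U_\chi$ cover $X^\circ$. For $\chi \neq \chi'$, we
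have $U_\chi \cap U_{\chi'} = U_0$, and this is the free locus of $X^\circ$.
\item[{\rm (ii)}] The morphism $U_\chi/H \to V_\chi$ is a $G/H$-torsor. On
$V_\chi$, multiplication identifies $\cA$ with the quotient of
$\cA^H \otimes_{\cO_Y} \Sym(\cA_\nu)$ by the relations
$a^n = \sigma(a^{\otimes n})$, for $a$ a local section of $\cA_\nu$.
\item[{\rm (iii)}] On $V_\chi$, the map $\sigma$ is a morphism of invertible
sheaves with divisor of zeroes $\Delta_\chi$. This divisor is reduced, and
its support is the image of the nonfree locus of $U_\chi$.
\item[{\rm (iv)}] If $\chi \neq 0$, then $U_\chi^H$ is an effective Cartier
divisor, it is the union of the $D_E$ over the components of $\Delta_\chi$,
and $\pi^* \Delta_\chi = n \, U_\chi^H$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (i) follows from the definitions and Theorem \ref{thm:ls} (iv).
The others are local on $V_\chi$. In the notation of that theorem,
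$A_\nu = Bf$ and $A_{n\nu} = Bu$ by Proposition \ref{prop:div} (ii) (note
that $\Delta_\chi = 0$ if $n = 1$), and $\sigma(f^{\otimes n}) = tu$. With
these identifications, (ii), (iii) and (iv) restate the theorem.
\end{proof}

\begin{remark}\label{rem:compare}
The general theorems of \cite{Br} assume that $X$ is \emph{strongly
$G$-normal}. This requires in particular that $Y$ be regular and that the
nonfree locus be a disjoint union of prime divisors. Then $X = X^\circ$.
Indeed, every prime divisor above a branch divisor lies in the nonfree
locus, by Theorem \ref{thm:ls} (iv) at its generic point. If two branch
divisors met, then two such prime divisors would meet by going-down.

To a prime divisor $D$ above $E$, \cite{Br} attaches its centralizer $H(D)$
and the weight $\nu(D)$ of a homogeneous generic equation of $G \cdot D$. By
Theorem \ref{thm:ls} (iii) and (iv), we have $H(D) = H_E$ and
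$\chi_E(\nu(D)) = 1/n_E$. Pairs consisting of a cyclic subgroup scheme $H$
and a generator $\nu\vert_H$ of its character group correspond bijectively
to homomorphisms $\chi$, and the open subset $U(H,\nu)$ of \cite{Br} is our
$U_\chi$. Thus Corollary \ref{cor:ls} contains \cite[Thm.~6.2]{Br}.
\end{remark}

\section{The relative dualizing sheaf}
\label{sec:dual}

The dualizing sheaf $\omega_\pi$ of the finite morphism $\pi$ is defined by
$\pi_* \omega_\pi = \cHom_{\cO_Y}(\cA,\cO_Y)$, and so is $G$-linearized.
Where $\pi$ is flat and a local complete intersection, it is the canonical
sheaf $\omega_{X/Y}$ (see \cite[\S 6.4]{Liu}).

For any linearly reductive $G$, let $\rho : K \to L$ be the invariant
projection. It is $L$-linear and maps $\cA$ to $\cO_Y$, so it defines an
invariant global section $s$ of $\omega_\pi$. Since $K$ is a field and
$\rho \neq 0$, the $K$-vector space $\Hom_L(K,L)$ has basis $\rho$. Hence
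\begin{equation}\label{eqn:W}
\pi_* \omega_\pi = \cW \, s, \qquad
\cW = \{ a \in K \mid \rho(a \cA) \subset \cO_Y \}.
\end{equation}

\begin{theorem}\label{thm:can}
Assume that $G$ is diagonalizable and acts faithfully.
\begin{enumerate}
\item[{\rm (i)}] For any nonempty open subset $V \subset Y$, the space
$\cW(V)$ is spanned by the eigenfunctions $a$ such that $v_E(a) > -1$ for
all $E$ meeting $V$.
\item[{\rm (ii)}] On $X^\circ$, the morphism $\pi$ is flat and a local
complete intersection, and the divisor of $s$ is
$\sum_E (\vert H_E \vert - 1) \, D_E$ (sum over the branch divisors).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Here $\rho$ is the projection to $K_0$. So $\cW$ is graded, and an
eigenfunction $a$ of weight $\lambda$ lies in $\cW(V)$ if and only if
$a \cA_{-\lambda} \subset \cO_Y$ on $V$. As $Y$ is normal, this can be tested
at the generic point of each $E$. There, $\cA_{-\lambda}$ is generated by an
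eigenfunction $e$ with $0 \leq v_E(e) < 1$, by Proposition
\ref{prop:div} (ii). The integer $v_E(a) + v_E(e)$ is nonnegative if and
only if $v_E(a) > -1$.

(ii) Apply Theorem \ref{thm:ls} to the chart $V_E$. The algebra $A$ is
obtained from $B$ by successively adjoining roots of monic polynomials, so
it is flat and a complete intersection over $B$. Since $v_E$ takes values
in $\frac{1}{n}\bZ$, and the other valuations on the chart take integer
values, the condition in (i) reads $\div(a) \geq - \frac{n-1}{n} E$, that
is, $f^{n-1} a \in A$. Thus $\omega_\pi$ is freely generated on $U$ by
$f^{1-n} s$. So the divisor of $s$ has equation $f^{n-1}$, while $D_E$ has
equation $f$.
\end{proof}

In view of Remark \ref{rem:compare}, assertion (ii) contains
\cite[Thm.~7.4]{Br}.

\section{Curves}
\label{sec:curves}

\begin{proof}[Proof of Theorems \ref{thm:local} and \ref{thm:hurwitz}]
The curve $Y$ is normal by Lemma \ref{lem:int}, and its prime divisors are
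its closed points. So $Y^\circ = Y$. Given $x \in X(k)$, let $E = \pi(x)$.
Then $D_E = G \cdot x$ and $E \in V_E$, and we apply Theorem \ref{thm:ls} to
the chart $V_E$ at the point $E$. By (iv), we have
$\Stab_G(x) = H_E \simeq \bfmu_n$. By (iii), the orbit $G \cdot x$ has
equation $f$. Its conormal line at $x$ is therefore spanned by $f$, whose
weight $\nu$ generates the character group of $H_E$. This proves Theorem
\ref{thm:local} (i). Theorem \ref{thm:local} (ii) follows from (i) and (ii)
of Theorem \ref{thm:ls}, with $g = tu$. Finally, Theorem \ref{thm:hurwitz}
is Theorem \ref{thm:can} (ii).
\end{proof}

\section{Linearly reductive group schemes}
\label{sec:lr}

We now assume only that $G$ is linearly reductive, and use nothing but
Section \ref{sec:env} and (\ref{eqn:W}). The statement below is the analog
of Dedekind's formula for a tame different, and its proof is modelled on
the usual proof that a normal noetherian local domain of dimension $1$ is a
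discrete valuation ring (see \cite[III.6 and I.2]{Se}).

If $M$, $M'$ are $G$-submodules of $K$, then so is
$(M':M) = \{ a \in K \mid aM \subset M' \}$. Indeed, for any $k$-algebra
$R$, expansion in a $k$-basis of $R$ shows that
$(M':M) \otimes R = (M' \otimes R : M \otimes R)$ in $K \otimes R$, and this
is stable under $G(R)$.

Fix a prime divisor $E$ of $Y$. Let $B$, $A$, $W$ be the stalks of $\cO_Y$,
$\cA$, $\cW$ at its generic point, and $t$ a uniformizer of $B$. Since
$G \times X \to X \times_Y X$ is surjective, a proper $G$-stable ideal of
$A$ is contained in all maximal ideals of $A$, hence in $\sqrt{tA}$. So $A$
has a largest proper $G$-stable ideal $I$, and
$tA \subset I \subset \sqrt{tA}$. For a prime divisor $D$ above $E$, the
ideal of $G \cdot D$ is the largest $G$-stable ideal vanishing on $D$, so
it consists of the sections of $\cA$ whose germs lie in $I$.

\begin{proposition}\label{prop:diff}
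We have $tW = I$, and $I^e = tA$ for some $e \geq 1$. Thus $I$ is
invertible and $W = I^{1-e}$.
\end{proposition}

\begin{proof}
The $G$-module $(I:I)$ consists of elements integral over $B$, as $I$ is a
nonzero finite $B$-module. So $(I:I) = A$ by Lemma \ref{lem:int}.

Let $J = tW = (\rho^{-1}(tB) : A)$, a $G$-stable finite $A$-module. We have
$\rho(I) \subset I \cap B = tB$, so $I \subset J$. Also $1 \notin J$, since
$\rho(1) = 1$. Hence $J \cap A = I$. As $K = A[1/t]$ and
$I \subset \sqrt{tA}$, there is a least $m \geq 0$ such that
$I^m J \subset A$. If $m \geq 1$, then $I^m J \subset J \cap A = I$ gives
$I^{m-1} J \subset (I:I) = A$, a contradiction. So $J \subset A$, and
$J = I$.

Let $e \geq 1$ be the least integer such that $I^e \subset tA$. If the
$G$-stable ideal $t^{-1} I^e$ were proper, it would lie in $I$, and we would
get $t^{-1} I^{e-1} \subset (I:I) = A$, against the choice of $e$. So
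$I^e = tA$.
\end{proof}

The coherent sheaves $\cA \subset \cW$ agree generically, so $W = A$ for all
but finitely many $E$. Moreover, $W = A$ whenever $\pi$ is a $G$-torsor over
the generic point of $E$, since $I = tA$ by descent in that case.

\begin{theorem}\label{thm:lr}
Assume that $Y$ is regular. Let $\Delta_Y$ be a reduced effective divisor
containing every $E$ for which $W \neq A$. Let $\Delta_X$ be its reduced
preimage, and $\cI$ the ideal sheaf of $G \cdot \Delta_X$. Then
$\omega_\pi \simeq \cI \otimes \pi^* \cO_Y(\Delta_Y)$ as $G$-linearized
sheaves, with $s$ corresponding to $1$. In particular, where $\omega_\pi$ is
invertible, $G \cdot \Delta_X$ is Cartier and the divisor of $s$ is
$\pi^* \Delta_Y - G \cdot \Delta_X$.
\end{theorem}

\begin{proof}
Let $V \subset Y$ be an affine open subset on which $\Delta_Y$ has an
equation $\delta$. Since $Y$ is normal, $\delta \, \cW(V)$ is the
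intersection of the modules $\delta W$ over all $E$ meeting $V$. By
Proposition \ref{prop:diff}, $\delta W = I$ if $E \subset \Delta_Y$, and by
assumption $\delta W = A$ otherwise. So the elements of the $G$-module
$\delta \, \cW(V)$ are integral over each $\cO_{Y,E}$, hence over
$\cO_Y(V)$, and they lie in $\cA(V)$ by Lemma \ref{lem:int}. Thus
$\delta \, \cW(V)$ is the intersection of the ideals of the $G \cdot D$ in
$\cA(V)$, for $D$ a component of $\Delta_X$. This intersection is the ideal
of $G \cdot \Delta_X$, and we conclude by (\ref{eqn:W}).
\end{proof}

Taking for $\Delta_Y$ the divisor over which the action is not free, we
obtain \cite[Thm.~9.1]{Br}.

\end{document}
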